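\documentclass{amsart}
\usepackage{amssymb,amsmath,bm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\z}{\mathbb Z}
\newcommand{\q}{\mathbb Q}
\newcommand{\nn}{\mathbb N_0}
\newcommand{\aaa}{{\bm a}}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\JJ}{\mathcal J}
\newcommand{\Sm}{\mathfrak S_m}
\newenvironment{newenum}{\begin{enumerate}[label={\rm(\arabic*)},leftmargin=*]}{\end{enumerate}}

\begin{document}

\title[Sums of three polygonal numbers]{The threshold $m^3\log m$ for sums of three polygonal numbers and a ternary Cauchy's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11E25, 11E20, 11N36}
\keywords{Ternary sums of polygonal numbers, Cauchy's lemma, Poisson law}

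\begin{abstract}
We determine, uniformly in $m$, the size at which three $m$-gonal numbers with non-negative indices begin to suffice. For any three fixed positive coefficients, almost no integer up to $X$ is represented when $m^2\le X=o(m^3\log m)$, and almost every locally represented integer up to $X$ is represented when $X/(m^3\log m)\to\infty$. At the critical scale we find the asymptotic proportion of represented integers. It is given by a Poisson law whose parameter is an explicit random Euler product. The proof combines a version of Cauchy's lemma in three variables with a transference argument for the values of a binary quadratic form.
\end{abstract}

\maketitle

\section{Introduction}

For $m\ge3$, the \emph{$m$-gonal numbers} are the integers $P_m(x)=\frac{m-2}{2}(x^2-x)+x$ with $x\in\nn=\{0,1,2,\dots\}$. Gauss proved that three triangular numbers suffice to represent every positive integer, and Cauchy completed the proof of Fermat's claim that $m$ summands suffice for $m$-gonal numbers. Only small integers need so many. By a theorem of Legendre, for $m\ge5$ every $N\ge28(m-2)^3$ is a sum of five $m$-gonal numbers, and of four if $m$ is odd (see \cite[Chapter 1]{N}).

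For a vector $\aaa=(a_i)$ of positive integers, put $P_{m,\aaa}(\bm x)=\sum_i a_iP_m(x_i)$. We call $N$ \emph{represented} if $P_{m,\aaa}(\bm x)=N$ has a solution with all $x_i\in\nn$, and \emph{locally represented} if it has a solution over $\z_p$ for every prime $p$. Ju and Kim \cite{JK} extended Cauchy's lemma to weighted sums of four squares and deduced the pentagonal theorem of $63$. Finiteness theorems for general $m$ are studied by Park \cite{P}. These methods need at least four variables, and Ju and Kim single out ternary sums over $\nn$ as a very difficult case.

We prove the ternary counterpart of Legendre's theorem. Throughout, $\aaa=(a_1,a_2,a_3)$ is fixed with $a_1\le a_2\le a_3$, and all constants may depend on it.

\begin{thm}\label{threshold}
The following hold for the sums $P_{m,\aaa}$.
\begin{newenum}
\item For $X\ge m^2$, the number of represented integers $N\le X$ is
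\[
\ll X\Big(\frac{X}{m^3\log m}\Big)^{1/2}.
\]
\item For every $\epsilon>0$ there is a $\lambda$ such that, for all $m\ge3$ and $X\ge\lambda m^3\log m$, all but at most $\epsilon X$ of the locally represented positive integers $N\le X$ are represented.
\item For every large $m$, some locally represented integer $N\gg m^3(\log m)^2$ is not represented.
\end{newenum}
\end{thm}

If $\aaa=(1,1,1)$ and $4\nmid m$, every integer is locally represented. Thus, for large odd $m$, a typical integer $N$ in Legendre's range needs exactly four summands while $N=o(m^3\log m)$, and only three once $N/(m^3\log m)$ is large. Part (3) shows that exceptions survive beyond the threshold.

The transition can be described exactly. Put $A=a_1+a_2+a_3$, let $S$ be the set of primes dividing $2Aa_1a_2a_3$, and let $\chi$ be the character of $K=\q(\sqrt{-Aa_1a_2a_3})$. Let $\PP$ be the set of primes $p\notin S$ with $\chi(p)=-1$, and put
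\[
\kappa=\Big(\frac{L(1,\chi)}{\pi}\prod_{p\in S}\frac{p-\chi(p)}{p-1}\prod_{p\in\PP}\frac1{1-p^{-2}}\Big)^{1/2},
\qquad c_\aaa=2\kappa(\sqrt A-\sqrt{a_1}).
\]
For $N\in\z_p$, let $\theta_p(N)$ be the Haar measure of the set
\[
\Big\{\sum_i a_i\frac{x_i^2-x_i}2\ \Big|\ \bm x\in\z_p^3,\ P_{m,\aaa}(\bm x)=N\Big\}\subseteq\z_p.
\]
Choose $N_p\in\z_p$ independently and uniformly, and define the random variable
\[
\Sm=\prod_{p\in S}\theta_p(N_p)\prod_{p\in\PP}\Big(1+\frac1p\Big)\theta_p(N_p).
\]
The product converges almost surely (Lemma \ref{series}). Let $R(N)$ be the number of values taken by $\sum a_ix_i$ on the solutions $\bm x\in\nn^3$ of $P_{m,\aaa}(\bm x)=N$, and write $\pi_j(\mu)=e^{-\mu}\mu^j/j!$.

\begin{thm}\label{law}
Fix $\lambda>0$ and $j\in\nn$, and put $X=\lambda m^3\log m$. As $m\to\infty$,
\[
\frac1X\#\{1\le N\le X\mid R(N)=j\}=\int_0^1\E\,\pi_j\big(c_\aaa\sqrt{\lambda t}\,\Sm\big)\,dt+o(1).
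\]
In particular, the proportion of integers up to $X$ that are represented is
\[
1-\int_0^1\E\exp\big(-c_\aaa\sqrt{\lambda t}\,\Sm\big)\,dt+o(1).
\]
\end{thm}

\begin{rmk}\leavevmode
\begin{newenum}
\item For fixed $m$, ternary sums are usually studied by the method of Duke and Schulze-Pillot \cite{DS}. See Haensch and Kane \cite{HK} and Man and Mehta \cite{MM} for indices in $\z$. We know of no published result that locates the threshold in terms of $m$.
\item Our theorems do not bound the largest exception from above. In particular, they do not settle the conjecture that $33066$ is the largest integer that is not a sum of three pentagonal numbers (see \cite{G}).
\item One input is recent: the zero-free half-plane for Dirichlet $L$-functions \cite{O}, stated in Theorem \ref{zeros}. It enters only through Lemma \ref{distribution}.
\end{newenum}
\end{rmk}

Cauchy's lemma and its extensions in \cite{JK} solve a quadratic and a linear equation simultaneously in four non-negative integers. In three variables we prove the following (Lemma \ref{cauchy}).

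\medskip
\noindent{\bf Ternary Cauchy's Lemma.}
{\em For every $\eta>0$ there is a set $\mathcal E_\eta$ of positive integers, with $o(x/\sqrt{\log x})$ elements up to $x$, that has the following property. Let $a$ and $b$ be positive integers such that $(1+\eta)a_1a\le b^2<Aa$ and $Aa-b^2\notin\mathcal E_\eta$. If the system
\begin{equation}\label{system}
\begin{cases}a=a_1x_1^2+a_2x_2^2+a_3x_3^2,\\ b=a_1x_1+a_2x_2+a_3x_3\end{cases}
\end{equation}
is solvable over every $\z_p$, then it is solvable over $\nn$.}
\medskip

The equation $N=\frac{m-2}2(a-b)+b$ and the inequalities leave about $\sqrt{N/m^3}$ pairs $(a,b)$. In four variables a positive proportion of pairs are locally solvable. In three variables the proportion is of order $1/\sqrt{\log a}$, and this explains the scale $m^3\log m$.

To prove Theorem \ref{law} we must show that these rare events are independent, apart from congruence effects. That requires correlations of every order among the values of a binary form. We average over the pairs $(a,b)$ and over the shifts between them, and use a sieve majorant to reduce all these correlations to the distribution of a single value in arithmetic progressions.

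\begin{rmk}\leavevmode
\begin{newenum}
\item The scale $\sqrt{\log x}$ appears in Hooley's work on sums of two squares in almost all short intervals \cite{Ho}. The closest additive problem is that of two squares and a very small square, studied by Wooley \cite{W} and by Sun and Zhao \cite{SZ}.
\item The passage from correlations to a Poisson law follows Gallagher \cite{Ga}. For sums of two squares in short intervals it was carried out in \cite{FKR} assuming a $k$-tuple conjecture. See also \cite{He} for other binary forms. No such conjecture is assumed here.
\item Our use of the majorant adapts the transference of Green and Tao \cite{GT} and the densification of Conlon, Fox and Zhao \cite{CFZ}. The idea behind the ternary lemma goes back to Bernays \cite{B} (see \cite{EH} for the angular aspect). Theorem \ref{threshold} (3) adapts a construction of Richards \cite{Ri}.
\end{newenum}
\end{rmk}

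Section \ref{prelim} fixes notation and states the tools that we quote. Section \ref{lemmas} treats the system \eqref{system} and the local factors. Theorem \ref{law} is proved in Section \ref{seclaw}, and Theorem \ref{threshold} in Section \ref{secthreshold}.

\section{Preliminaries and general tools}\label{prelim}

Put $q=m-2$. In \eqref{system} we have $a\equiv b\pmod 2$, so we write $a=2k+b$ and describe the system by the pair $(k,b)$. Any solution satisfies $P_{m,\aaa}(\bm x)=qk+b$. Define
\[
n(k,b)=A(2k+b)-b^2.
\]
For any $r,s,h$ we have
\begin{equation}\label{shift}
n(k-rh,b+sh)=n(k,b)-2shb-c_h,\qquad c_h=2Arh+s^2h^2-Ash.
\end{equation}

Give $\z^3$ the quadratic form $Q(\bm x)=\sum a_ix_i^2$, and let $V\subset\q^3$ be the orthogonal complement of $\bm1=(1,1,1)$. The solutions of \eqref{system} are the vectors
\begin{equation}\label{projection}
\bm x=(b/A)\bm1+\xi,\qquad \xi\in V,\quad Q(\xi)=n(k,b)/A.
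\end{equation}
Since $V$ has determinant $a_1a_2a_3/A$, we may identify it with $K$ so that $Q$ is a multiple of the norm. A non-negative solution requires
\begin{equation}\label{necessary}
k\ge0,\qquad b\ge0,\qquad a_1a\le b^2\le Aa.
\end{equation}

Let $\Omega_p\subseteq\z_p^2$ be the set of pairs $(k,b)$ for which \eqref{system} is solvable over $\z_p$. Then $\theta_p(N)$ is the measure of $\{k\in\z_p\mid(k,N-qk)\in\Omega_p\}$. Put $\z_S=\prod_{p\in S}\z_p$ and $\Omega=\prod_{p\in S}\Omega_p\subseteq\z_S^2$.

Write $v_p$ for the $p$-adic valuation. For $n\ge1$, let $\beta(n)=1$ if $v_p(n)$ is even for all $p\in\PP$, and let $\beta(n)=0$ otherwise. The local densities of $\beta$ are the following functions of mean one, defined almost everywhere on $\z_p$ and $\z_S$:
\[
\delta_p(n)=\Big(1+\frac1p\Big)1_{v_p(n)\text{ even}}\quad(p\in\PP),\qquad
\delta_S(n)=1+\chi\Big(n\prod_{p\in S}p^{-v_p(n)}\Big).
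\]
The conductor of $\chi$ divides $e_0=4\prod_{p\in S}p$. For a multiple $W$ of $e_0$, let $\delta_W$ be the average of $\delta_S\prod_{p\in\PP,\,p\mid W}\delta_p$ over each residue class modulo $W$.

\begin{thm}\label{zeros}\leavevmode
\begin{newenum}
\item No Dirichlet $L$-function has a zero $z$ with $\operatorname{Re}z>7/8$.
\item For $T\ge2$ and $1/2\le\sigma\le1$, the $L$-functions modulo $W$ have in total $\ll(WT)^{5(1-\sigma)/2}\log^{14}(WT)$ zeros with $\operatorname{Re}z\ge\sigma$ and $|\operatorname{Im}z|\le T$.
\end{newenum}
\end{thm}
\begin{proof}
Part (1) is \cite[Theorem 1.1]{O}; see also \cite{Li}. Part (2) follows from \cite[Theorem 12.1]{M}.
\end{proof}

\begin{lem}\label{sieve}
Let $E_p$ be events in a probability space, indexed by some primes $p\le y$. For squarefree products $d$ of these primes, write $\Pr(\bigcap_{p\mid d}E_p)=\prod_{p\mid d}g(p)+r_d$, where $0\le g(p)\le\min(1/2,C/p)$. For large $u$, the probability that no $E_p$ occurs is
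\[
\big(1+O_C(e^{-u})\big)\prod_p(1-g(p))+O\Big(\sum_{d\le y^u}|r_d|\Big).
\]
\end{lem}
\begin{proof}
This is the fundamental lemma of the sieve \cite[Lemma 6.3]{IK}.
\end{proof}

\begin{lem}\label{box}
Let $\rho\ge1$, and let $F,G_1,\dots,G_\rho$ be real functions of $\bm u=(u_1,\dots,u_\rho)$ on a finite product set. Suppose that $|G_i|\le1$ and that $G_i$ does not depend on $u_i$. Then
\[
\Big|\E_{\bm u}F\prod_iG_i\Big|^{2^\rho}\le\E_{\bm u^{(0)},\bm u^{(1)}}\prod_{\omega\in\{0,1\}^\rho}F\big(u_1^{(\omega_1)},\dots,u_\rho^{(\omega_\rho)}\big).
\]
\end{lem}
\begin{proof}
Apply the Cauchy--Schwarz inequality $\rho$ times. The $i$-th application duplicates $u_i$ and removes all copies of $G_i$.
\end{proof}

\section{Lemmas}\label{lemmas}

For $t\ge1$, let $\Omega^{(t)}$ be the set of $(k,b)\in\Omega$ with $v_p(n(k,b))<t$ for all $p\in S$.

\begin{lem}\label{local}\leavevmode
\begin{newenum}
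\item If $p\notin S\cup\PP$, then $\Omega_p=\z_p^2$. If $p\in\PP$, then $(k,b)\in\Omega_p$ exactly when $n(k,b)$ is zero or has even valuation.
\item The set $\Omega^{(t)}$ is a union of residue classes modulo an integer composed of primes in $S$, and $\delta_S(n(k,b))=2$ on it.
\end{newenum}
\end{lem}
\begin{proof}
For $p\notin S$, the lattice $\z_p^3$ is the orthogonal sum of $\z_p\bm1$ and a unimodular binary lattice. The latter is hyperbolic if $\chi(p)=1$ and anisotropic otherwise. Together with \eqref{projection}, this gives (1).

The set $\Omega^{(t)}$ is compact. If $n(k,b)\ne0$, any solution has two coordinates $x_i\ne x_j$, so the Jacobian minor $2a_ia_j(x_i-x_j)$ of \eqref{system} is non-zero. Hence $\Omega^{(t)}$ is also open, and so it is a union of residue classes.

Let $(k,b)\in\Omega^{(t)}$, and choose a positive integer $n_0$ close to $n(k,b)$ in $\z_S$. Then $V$ represents $n_0/A$ at $\infty$ and at all $p\in S$. At $p\notin S$ it fails to do so exactly when $\chi(p)^{v_p(n_0)}=-1$. By Hilbert reciprocity the number of such places is even. Therefore $\delta_S(n(k,b))=\delta_S(n_0)=2$.
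\end{proof}

Thus an integer pair with $n(k,b)>0$ is solvable over every $\z_p$ if and only if $(k,b)\in\Omega$ and $\beta(n(k,b))=1$. The next lemma uses zero-density estimates in the manner of \cite{Ra}.

\begin{lem}\label{distribution}\leavevmode
\begin{newenum}
\item We have $\sum_{n\le x}\beta(n)\sim\kappa x/\sqrt{\log x}$.
\item Fix $C\ge1$, let $Y$ be large, and put $\LL=\log Y$. Suppose that $e_0\mid W$ and $W\le Y^{0.51}$. If $\JJ\subseteq[Y/C,CY]$ is an interval of length $|\JJ|\ge Y\exp(-\LL^{3/5})$, then
\[
\sum_{\alpha\bmod W}\bigg|\frac{\sqrt\LL}{\kappa}\sum_{\substack{n\in\JJ\\ n\equiv\alpha\ (W)}}\beta(n)-\frac{\delta_W(\alpha)}W|\JJ|\bigg|\ll|\JJ|\LL^{-1/5}.
\]
\end{newenum}
\end{lem}
\begin{proof}
The series $F(z)=\sum\beta(n)n^{-z}$ satisfies
\[
F(z)^2=\zeta(z)L(z,\chi)\prod_{p\in S}\frac{1-\chi(p)p^{-z}}{1-p^{-z}}\prod_{p\in\PP}\frac1{1-p^{-2z}}.
\]
By Theorem \ref{zeros} (1), $F_0(z)=(z-1)^{1/2}F(z)$ is holomorphic for $\operatorname{Re}z>7/8$, and $F_0(1)=\kappa\sqrt\pi$. By Littlewood's argument (the Borel--Carath\'eodory and three circles theorems), at a fixed distance to the right of the nearby zeros, and away from the pole, an $L$-function is bounded by any fixed positive power of its modulus and height. Perron's formula, with the contour moved to $\operatorname{Re}z=8/9$ around the cut, now gives
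\[
\sum_{n\le x}\beta(n)=G(x)+O(x^{9/10}),\qquad G(x)=\frac1\pi\int_{8/9}^1\frac{F_0(\sigma)x^\sigma}{\sigma\sqrt{1-\sigma}}\,d\sigma.
\]
Here
\begin{equation}\label{derivative}
G'(x)=\kappa(\log x)^{-1/2}\big(1+O(1/\log x)\big),
\end{equation}
which proves (1).

Let $\psi$ be a character modulo $W$ such that neither $\psi$ nor $\psi\chi$ is principal. The square of $\sum\beta(n)\psi(n)n^{-z}$ is
\[
L(z,\psi)L(z,\psi\chi)\prod_{p\in\PP}(1-\psi(p)^2p^{-2z})^{-1}.
\]
Put $T_0=Y^{0.27}$. Let $\sigma_\psi\in[1/2,7/8]$ be the maximum of $1/2$ and the real parts of the zeros of these two $L$-functions up to height $2T_0$. For $x\le CY$ and any $\epsilon>0$, Perron's formula truncated at height $T_0$ gives
\[
\sum_{n\le x}\beta(n)\psi(n)\ll Y^{\sigma_\psi+\epsilon}+Y^{1+\epsilon}/T_0.
\]
Since $(WT_0)^{5/2}\le Y^{1.95}$, Theorem \ref{zeros} (2) shows that, summed over all such $\psi$,
\begin{equation}\label{characters}
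\sum_\psi\Big|\sum_{n\le x}\beta(n)\psi(n)\Big|^2
\ll Y^{3\epsilon}\Big(\max_{\frac12\le\sigma\le\frac78}Y^{2\sigma+1.95(1-\sigma)}+Y^{1.97}\Big)\ll Y^{2-1/200}.
\end{equation}

Write $n=dn'$, where $d$ is composed of primes dividing $W$ and $(n',W)=1$. Put $E=\exp(\LL^{3/4})$. As $W$ has $O(\LL)$ prime factors, Mertens' theorem and Rankin's trick with exponent $1/\log\LL$ give
\begin{equation}\label{rankin}
\sum_d\frac1d\ll\log\LL,\qquad\sum_{d>E}\frac1d\ll\exp(-\LL^{7/10}).
\end{equation}
So we may ignore $d>E$.

Let $p^*=p^2$ for $p\in\PP$ and $p^*=p$ otherwise, and put $\Pi=\prod_{p\mid W}(1-1/p^*)$. Restricting $\beta$ to integers coprime to $W$ multiplies $F(z)$ by $\prod_{p\mid W}(1-(p^*)^{-z})$. Expand this product, using \eqref{derivative} for the terms with index at most $E$ and \eqref{rankin} for the rest. For $d\le E$ we obtain
\[
\frac{\sqrt\LL}\kappa\sum_{\substack{dn'\in\JJ\\(n',W)=1}}\beta(n')=\frac{|\JJ|}d\big(\Pi+O(\LL^{-1/4}\log\LL)\big).
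\]
All the integers $n'$ counted here have $\chi(n')=1$. By \eqref{characters}, orthogonality and Cauchy--Schwarz, they are equally distributed among the reduced classes modulo $W$ with $\chi=1$, with absolute errors summing to $O(Y^{1-1/400})$.

Now sum over $d\le E$. Up to a total error $O(|\JJ|\LL^{-1/5})$, the normalized counts in (2) are $|\JJ|$ times the probabilities of the classes of $du$ modulo $W$. Here $d$ has probability $\Pi\beta(d)/d$, and $u$ is an independent uniform unit of $\prod_{p\mid W}\z_p$ with $\chi(u)=1$. When $\beta(d)=1$, the part of $d$ prime to $S$ has $\chi=1$. Hence $du$ has density $\delta_S\prod_{p\in\PP,\,p\mid W}\delta_p$, and (2) follows.
\end{proof}

\begin{lem}\label{cauchy}
The Ternary Cauchy's Lemma holds.
\end{lem}
\begin{proof}
Let $\mathbf T$ be the torus of elements of norm one in $K$. It acts on $V$ by rotations, and we let it fix $\bm1$. Let $U_p\subseteq\mathbf T(\q_p)$ be the stabilizer of $\z_p^3$, and put $U=\prod_pU_p$. The quotient $\mathcal G=\mathbf T(\mathbb A)/\mathbf T(\q)U$ of the adelic points is a compact abelian group.

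For a prime ideal $\mathfrak p$ above a split prime $p\notin S$, put $\gamma_{\mathfrak p}=\varpi/\bar\varpi\in\mathbf T(\q_p)$, where $\varpi$ is the idele with entry $p$ at $\mathfrak p$ and $1$ elsewhere. By Hilbert's Theorem 90, $z\mapsto z/\bar z$ maps the ideles of $K$ onto $\mathcal G$. This map is trivial on $K^\times$ and on $\mathbb R_{>0}$. So non-trivial characters of $\mathcal G$ give Hecke characters that are not powers of the norm, and by Hecke's theorem \cite[Chapter XV]{La} the $\gamma_{\mathfrak p}$ are equidistributed in $\mathcal G$.

Put $n=Aa-b^2$. Along the segment from $(b/A)\bm1$ to $(b/a_1,0,0)$, the form $Q$ increases from $b^2/A$ to $b^2/a_1$. So the segment contains a real solution $(b/A)\bm1+\xi_\infty$. After division by $b$, this solution lies in a compact subset of the open positive octant that depends only on $\eta$. Hence it stays positive when $\xi_\infty$ is rotated through an angle less than some $\epsilon(\eta)>0$. These rotations have an open image $\mathcal O$ in $\mathcal G$. By compactness there are non-empty open sets $O_1,\dots,O_l\subseteq\mathcal G$ such that every translate of $\mathcal O$ contains one of them.

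Let $\mathcal E_\eta$ consist of the integers $n$ with $\beta(n)=1$ that do not have distinct split prime factors $p_1,\dots,p_l\notin S$ with $\gamma_{\mathfrak p_i}\in O_i$ for some $\mathfrak p_i\mid p_i$. For split $p$ we have $\beta(pn)=\beta(n)$. By Lemma \ref{distribution} (1), any finitely many of the events $p\mid n$ are therefore asymptotically independent, with probabilities $1/p$, among the integers with $\beta(n)=1$. For each $O_i$ the sum of $1/p$ over the corresponding primes diverges. It follows that $\mathcal E_\eta$ has $o(x/\sqrt{\log x})$ elements up to $x$.

Now assume the hypotheses of the lemma, so that $\beta(n)=1$ and $n\notin\mathcal E_\eta$. Choose local solutions $(b/A)\bm1+\xi_p\in\z_p^3$. At $p=p_i$ the binary lattice has coordinates in which $Q$ is the product of the coordinates and $\gamma_{\mathfrak p_i}$ multiplies them by $p$ and $p^{-1}$. There we choose $\xi_p=(1,n/A)$, so that $\gamma_{\mathfrak p_i}\xi_p$ also gives a local solution.

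By the Hasse--Minkowski theorem there is a $\xi\in V$ with $Q(\xi)=n/A$. Let $g=(\xi_v/\xi)_v\in\mathbf T(\mathbb A)$. For some $i$ the class of $\gamma_{\mathfrak p_i}g$ lies in $\mathcal O$. After replacing $\xi_{p_i}$ by $\gamma_{\mathfrak p_i}\xi_{p_i}$, we may thus write $g=g_0ug_\infty$, where $g_0\in\mathbf T(\q)$, $u\in U$, and $g_\infty$ is a rotation through less than $\epsilon(\eta)$. The vector $g_0\xi$ equals $u_p^{-1}\xi_p$ at each $p$ and $g_\infty^{-1}\xi_\infty$ at $\infty$. Hence $(b/A)\bm1+g_0\xi$ is an integral solution with positive coordinates.
\end{proof}

Let $\alpha_m$ be the measure of $P_{m,\aaa}(\z_S^3)$ in $\z_S$.

\begin{lem}\label{series}\leavevmode
\begin{newenum}
\item For $p\notin S$ we have $\theta_p(N)>0$ for all $N$. The product $\Sm$ converges almost surely and in every $L^\ell$, and $(\E\,\Sm^\ell)^{1/\ell}\ll\log(\ell+1)$ uniformly in $m$ and $\ell\ge1$.
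\item For every $\epsilon>0$ there are $c_0>0$ and $M_0$, independent of $m$, such that $\Pr(\Sm\ge c_0)\ge\alpha_m-2\epsilon$ and the locally represented integers lie in at most $(\alpha_m+\epsilon)M_0$ classes modulo $M_0$.
\end{newenum}
\end{lem}
\begin{proof}
For $p\notin S\cup\PP$ we have $\theta_p=1$. Let $p\in\PP$, and put $\sigma_p=(1+1/p)\theta_p$. As a polynomial in $k$, $n(k,N-qk)$ is non-constant modulo $p$ and has degree at most two. So $\theta_p\ge1-2/p$ and $|\sigma_p-1|\le2/p$. Also $\E\sigma_p=1$, because $n(k,b)$ is uniform in $\z_p$ when $(k,b)$ is uniform. Hence $\E\sigma_p^\ell\le(1+1/p)^\ell$ for $p\le\ell$, and $\E\sigma_p^\ell=1+O(\ell^2/p^2)$ for $p>\ell$. Part (1) follows from the martingale convergence theorem.

The mean and variance of $\log\sigma_p$ are $O(p^{-2})$. So $\prod_{p\in\PP}\sigma_p\gg_\epsilon1$ with probability at least $1-\epsilon$.

Now let $p\in S$ and $t\ge3$. Put $y_i=2qx_i-q+2$. The partial derivatives of the integer polynomial $2P_{m,\aaa}$ are $a_iy_i$, and
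\[
8qP_{m,\aaa}(\bm x)+A(q-2)^2=\sum_ia_iy_i^2.
\]
If $p^t$ divides every $y_i$, then $p^2\nmid q$, and $P_{m,\aaa}(\bm x)$ lies in a single class $B_p$ modulo $p^{2t-4}$. Choose $t$ so that $\sum_{p\in S}p^{4-2t}\le\epsilon$.

Suppose that $N=P_{m,\aaa}(\bm x)\notin B_p$, so that $v_p(y_i)<t$ for some $i$. By Hensel's lemma there is a $t_1$, independent of $m$ and $N$, such that we may change $N$ and the other two coordinates by any multiples of $p^{t_1}$ and solve again for $x_i$. This has two consequences. First, representability outside $B_p$ is a congruence condition to a bounded modulus. Second, $N$ has a representation in which two coordinates are incongruent modulo $p^{t_1+1}$. At that point a Jacobian minor of \eqref{system} has bounded valuation, so $\Omega_p$ contains a ball of radius $\gg_\epsilon1$ about the corresponding pair. Thus $\theta_p(N)\gg_\epsilon1$, and (2) follows.
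\end{proof}

\section{Proof of Theorem \ref{law}}\label{seclaw}

The pairs $(k-h,b+qh)$ all give the same integer $qk+b$. We count the locally solvable pairs in a segment of this progression. For use in Section \ref{secthreshold}, we also allow every $r$-th pair to be taken.

\begin{prop}\label{poisson}
Fix $C\ge1$. Consider a sequence of data $(m,r,Y,H,I,J)$ in which $Y\to\infty$, and either $r=1$ throughout or $r$ is a prime tending to infinity. Put $\LL=\log Y$, $s=qr$ and $n_h=n(k-rh,b+sh)$. Assume that
\begin{newenum}
\item $H$ is an integer, and $H/\sqrt\LL$ and $sH/\sqrt Y$ lie in $[1/C,C]$;
\item $I\subseteq[1,CY]$ consists of at least $Y/C$ consecutive integers, and $J\subseteq[A,C\sqrt Y]$ consists of $s$ consecutive integers;
\item $Y/C\le n_h\le CY$ for all $(k,b)\in I\times J$ and $0\le h<H$.
\end{newenum}
Let $Z(k,b)$ count the integers $0\le h<H$ with $(k-rh,b+sh)\in\Omega$ and $\beta(n_h)=1$. Then, for $(k,b)$ uniform in $I\times J$ and each fixed $j$,
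\[
\Pr(Z=j)=\E\,\pi_j\big(2\kappa H\LL^{-1/2}\Sm\big)+o(1).
\]
\end{prop}

\begin{proof}
We write $\E_{k,b}$ for the average over $I\times J$. The symbol $\lesssim$ means $\ll$ up to a fixed power of $\log\LL$. For real functions on $\z$, put $\langle u,u'\rangle=Y^{-1}\sum_nu(n)u'(n)$ and $\|u\|^2=\langle u,u\rangle$.

\medskip\noindent{\bf (Step 1)} {\em Reduction to moments.}
Replace $\Omega$ by $\Omega^{(t)}$, both in $Z$ and in the factors $\theta_p$ of $\Sm$. By Lemma \ref{distribution} (1), there are $O(2^{-t}Y/\sqrt\LL)$ integers $n\le CY$ with $\beta(n)=1$ that are divisible by $p^t$ for some $p\in S$. So $Z$ changes with probability $O(2^{-t})$. The change in $\Sm$ has $L^1$-norm equal to the measure of $\Omega\setminus\Omega^{(t)}$, which is also $O(2^{-t})$. Since $\pi_j$ is $1$-Lipschitz, it suffices to treat the modified $Z$ and $\Sm$ for fixed $t$.

Let $w_h$ be the indicator of $(k-rh,b+sh)\in\Omega^{(t)}$. Let $M$ be a period of $\Omega^{(t)}$ as in Lemma \ref{local}, and put $M_1=2AM$. Define
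\[
W=s(H!)^2,\qquad T=\lfloor s/(H!)^3\rfloor.
\]
Then $W,T=Y^{1/2+o(1)}$ and $Y\exp(-\LL^{3/5})\le WT\le Y/H!$ for large $Y$. Let $f_0=\sqrt\LL\,\beta/\kappa$ and $f_1=\delta_W$ on $[Y/C,CY]$, and let both vanish elsewhere. For fixed $\ell\ge1$, define the symmetric multilinear form
\[
\Lambda(g_1,\dots,g_\ell)=H^{-\ell}\sum_{\bm h}\E_{k,b}\prod_{i=1}^\ell w_{h_i}g_i(n_{h_i}),
\]
where $\bm h$ runs over the $\ell$-tuples of distinct integers in $[0,H)$. We shall prove that
\begin{equation}\label{moments}
\Lambda(f_0,\dots,f_0)=\Lambda(f_1,\dots,f_1)+o(1)=2^\ell\,\E\,\Sm^\ell+o(1).
\end{equation}
With $\mu=2\kappa H/\sqrt\LL\asymp1$, this says that the $\ell$-th factorial moment of $Z$ is $\E(\mu\Sm)^\ell+o(1)$. By the Bonferroni inequalities, for every fixed $i$,
\[
|\Pr(Z=j)-\E\,\pi_j(\mu\Sm)|\le\frac{2\,\E(\mu\Sm)^{j+i}}{j!\,i!}+o(1).
\]
By Lemma \ref{series} (1), the fraction tends to zero uniformly as $i\to\infty$. So \eqref{moments} implies the proposition.

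\medskip\noindent{\bf (Step 2)} {\em A majorant.}
Put $\rho=2\ell-1$, $y_1=\LL^{2^\rho(\rho+1)}$ and $y_2=\exp(\LL/(\log\LL)^3)$. Let $\PP_0$ be the set of $p\in\PP$ with $y_1<p\le y_2$ and $p\nmid s$. Define
\[
\nu(n)=\prod_{p\in\PP_0}\frac{1_{v_p(n)\ne1}}{1-1/p+1/p^2},\qquad\nu_1=1+\nu.
\]
By Mertens' theorem in progressions, the non-zero value of $\nu$ is $\asymp\sqrt\LL/(\log\LL)^2$. The $O(\LL)$ omitted primes dividing $s$ do not affect this. Also $\delta_W\ll\log\LL$. Hence
\begin{equation}\label{majorize}
f_0,f_1\lesssim\nu_1\qquad\text{and}\qquad\nu_1\ll H.
\end{equation}

Let $\phi_1,\dots,\phi_l$ be boundedly many integer polynomials in boundedly many variables. Suppose that, for every $p\in\PP_0$, each $\phi_i$ is equidistributed modulo $p^2$ and each pair is jointly equidistributed modulo $p$. We claim that, on any box with sides $\gg Y^{1/4}$,
\begin{equation}\label{forms}
\E\prod_{i=1}^l\nu(\phi_i)=1+O(1/y_1).
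\end{equation}
Indeed, the event that some $v_p(\phi_i)$ equals $1$ is defined modulo $p^2$ and has density $l/p+O(p^{-2})$. Lemma \ref{sieve} applies with $r_d\ll d^2Y^{-1/4}$ and $u=(\log\LL)^2$, for which $y_2^u=Y^{o(1)}$. After normalization each local factor is $1+O(p^{-2})$, and \eqref{forms} follows.

By \eqref{shift}, the polynomials $n_h$ with distinct $h$ satisfy these hypotheses in the variables $(k,b)$. Put $\Theta=H^{-1}\sum_h\nu_1(n_h)$. Expanding a fixed power of $\Theta$, and bounding each repeated factor by $O(H)$, we get
\begin{equation}\label{theta}
\E_{k,b}\,\Theta^i\ll_i1.
\end{equation}

\medskip\noindent{\bf (Step 3)} {\em The dual function is almost invariant.}
Fix $g_2,\dots,g_\ell\in\{f_0,f_1\}$. Taking $n=n_{h_1}$ as a variable in place of $k$, we have $\Lambda(u,g_2,\dots,g_\ell)=\langle u,D\rangle$ for all $u$, where
\begin{equation}\label{dual}
D(n)=\frac Y{|I|H^\ell}\sum_{\bm h}\E_{b\in J}\,\iota_{\bm h}(n,b)\prod_{i=2}^\ell g_i\big(n+2s(h_1-h_i)b+c_{h_1}-c_{h_i}\big).
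\end{equation}
Here $\iota_{\bm h}(n,b)$ is the indicator that
\begin{equation}\label{k}
k=(n+2sh_1b+c_{h_1}+b^2-Ab)/(2A)
\end{equation}
is an integer in $I$ at which all $w_{h_i}$ equal $1$. This is a condition on $(n,b)$ modulo $M_1$, together with an interval condition on \eqref{k}. The function $D$ is supported in $[Y/C,CY]$ and is bounded by a power of $\LL$.

We first show that, for any finitely supported $u$,
\begin{equation}\label{L2}
|\langle u,D\rangle|\lesssim\Big(\E_{k,b}\Big|\frac1H\sum_hw_hu(n_h)\Big|^2\Big)^{1/2}+H^{-1/2}\|u\|.
\end{equation}
In $\Lambda$, drop the requirement that $h_1$ differ from the other $h_i$. The sum over $h_1$ then separates from a factor that is $\lesssim\Theta^{\ell-1}$, and Cauchy--Schwarz with \eqref{theta} gives the first term. Note that $\E_{k,b}u(n_h)^2\ll\|u\|^2$. So for $\ell\ge2$ the added tuples contribute
\[
\lesssim\frac1{H^2}\sum_h\E_{k,b}|u(n_h)|\nu_1(n_h)\Theta^{\ell-2}
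\ll\frac{\|u\|}H\big(H\,\E_{k,b}\Theta^{2\ell-3}\big)^{1/2}\ll H^{-1/2}\|u\|.
\]
This proves \eqref{L2}. Taking $u=D$ gives $\|D\|\lesssim1$.

Define an averaging operator and its adjoint by
\[
\MM u(n)=\frac1T\sum_{i=1}^Tu(n+Wi),\qquad\MM^*u(n)=\frac1T\sum_{i=1}^Tu(n-Wi).
\]
Put $D_1=D-\MM D$ and $u=D_1-\MM^*D_1$, so that $\|D_1\|^2=\langle u,D\rangle$ and $\|u\|\le2\|D_1\|$. Expand the square in \eqref{L2} for this $u$. The diagonal terms contribute $O(\|D_1\|^2/H)$.

For an off-diagonal term $h\ne h'$, fix the value of $n_h$. Since \eqref{k} increases with $b$, the $b$ that occur form an interval intersected with some classes modulo $M_1$. In each class, $n_{h'}$ runs through a progression with difference $2M_1s(h-h')$, which divides $W$. Along such a progression the sum of $D_1(n)-D_1(n-Wi)$ telescopes, leaving $O(WT/s)=O(s/H!)$ terms. As $|J|=s$, each off-diagonal average is $O(\LL^{O(1)}/H!)$, which is smaller than any fixed power of $1/\LL$. Thus $\|D_1\|^2\lesssim H^{-1/2}\|D_1\|+\LL^{-1}$, and so
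\begin{equation}\label{invariant}
\|D_1\|\lesssim H^{-1/2}.
\end{equation}

\medskip\noindent{\bf (Step 4)} {\em Passing to the sifted set.}
We claim that
\begin{equation}\label{orthogonal}
\langle\nu-1,D_1^2\rangle\ll1/\LL.
\end{equation}
It suffices to bound $Y^{-1}\sum_n(\nu(n)-1)D(n+t_1)D(n+t_2)$ for $0\le t_1,t_2\le WT$. Insert \eqref{dual} twice and fix the two tuples. We are left with
\begin{equation}\label{three}
\frac1{Ys^2}\sum_{(n,b,b')\in\Xi}(\nu(n)-1)\prod_{i=1}^{\rho-1}G_i(n,b,b').
\end{equation}
Here $\Xi\subseteq[-CY,CY]\times J^2$ is cut out by two indicators $\iota$. Each $G_i$ is bounded by $\LL$ and depends only on $n+e_ib$ or only on $n+e_ib'$, where $e_i=2sd_i$ and $0<|d_i|<H$. Accordingly $G_i$ is invariant under translation by $\bm v_i=M_1(e_i,-1,0)$ or by $\bm v_i=M_1(e_i,0,-1)$. To include the case $\ell=1$, also put $G_\rho=1$, $e_\rho=s$ and $\bm v_\rho=M_1(e_\rho,0,0)$.

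Translate $\Xi$ by $\sum u_i\bm v_i$, with integers $1\le u_i\le Y^{1/4}$. The congruence conditions are preserved. The variables $b,b'$ move by $O(Y^{1/4})$, and \eqref{k} moves by $O(Y^{3/4})$. So $\Xi$ changes by $O(Y^{4/5}s^2)$ points, and we may average \eqref{three} over these translations with a negligible error.

After translation, $G_i$ does not depend on $u_i$. By Lemma \ref{box} and H\"older's inequality, the averaged sum is
\[
\ll\LL^\rho\bigg(\E_{|n|\le CY}\,\E_{\bm u^{(0)},\bm u^{(1)}}\prod_{\omega\in\{0,1\}^\rho}(\nu-1)\Big(n+M_1\sum_ie_iu_i^{(\omega_i)}\Big)\bigg)^{1/2^\rho}.
\]
No prime of $\PP_0$ divides any $M_1e_i$, so \eqref{forms} applies to every subfamily of these $2^\rho$ linear forms. When the product is expanded, the main terms cancel. The bound becomes $O(\LL^\rho y_1^{-1/2^\rho})=O(1/\LL)$, proving \eqref{orthogonal}.

\medskip\noindent{\bf (Step 5)} {\em Replacing $f_0$ by $f_1$.}
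Put $f=f_0-f_1$. Then
\[
\Lambda(f,g_2,\dots,g_\ell)=\langle f,D_1\rangle+\langle\MM^*f,D\rangle.
\]
By \eqref{majorize}, \eqref{forms}, \eqref{invariant} and \eqref{orthogonal},
\[
\langle f,D_1\rangle^2\lesssim\langle\nu_1,1_{[1,CY]}\rangle\langle\nu_1,D_1^2\rangle\ll\|D_1\|^2+1/\LL\lesssim1/H.
\]
For the other term, let $\JJ$ run over all blocks of $WT$ consecutive integers. Then
\[
\sum_n|\MM^*f(n)|=\frac1{WT}\sum_\JJ\sum_{\alpha\bmod W}\Big|\sum_{\substack{n\in\JJ\\n\equiv\alpha\ (W)}}f(n)\Big|\ll Y\LL^{-1/5}+WT\sqrt\LL.
\]
We used Lemma \ref{distribution} (2) for the blocks inside $[Y/C,CY]$, and the trivial bound for the $O(WT)$ blocks that cross an endpoint. Moreover $|\MM^*f|\lesssim\MM^*\nu_1\ll1$ pointwise, by \eqref{forms} for the single polynomial $i\mapsto n-Wi$. Hence $\|\MM^*f\|\lesssim\LL^{-1/10}$.

Since $\|D\|\lesssim1$, we conclude that $\Lambda(f,g_2,\dots,g_\ell)=o(1)$. Changing one argument at a time proves the first equality in \eqref{moments}.

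\medskip\noindent{\bf (Step 6)} {\em The local factors.}
Fix $\bm h$. The function $\prod_iw_{h_i}\delta_W(n_{h_i})$ is $\lesssim1$ and has period $W$ in $k$. Its mean over $k$ has period $(H!)^2$ in $b$. Indeed, such a change of $b$ fixes each $2sh_ib$ modulo $W$, and its effect on $n(k,b)$ is undone by changing $k$ by a multiple of $M$. Both periods are much shorter than $I$ and $J$ respectively. So, up to $o(1)$, we may replace $\E_{k,b}$ by the mean over complete residue systems.

By Lemma \ref{local} (2) and the Chinese remainder theorem, that mean is
\[
\tau_S(\bm h)\prod_{p\in\PP,\ p\mid W}\tau_p(\bm h),\qquad
\tau_S=2^\ell\int_{\z_S^2}\prod_iw_{h_i},\quad
\tau_p=\int_{\z_p^2}\prod_i\delta_{p,W}(n_{h_i}).
\]
Here $\delta_{p,W}$ is the average of $\delta_p$ over classes modulo $p^{v_p(W)}$.

The function $\delta_{p,W}(n)-1$ has mean zero and absolute value at most $1/p+1_{p\mid n}$. Each $n_h$ is uniform in $\z_p$, so $\tau_p=1+O(1/p)$. In particular, the prime $r$, if it occurs, contributes $1+o(1)$.

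Suppose that $p\ne r$ divides none of the differences $h_i-h_{i'}$. If $p\nmid s$, the $n_{h_i}$ are pairwise independent modulo $p$. If $p\mid s$, they are pairwise incongruent modulo $p$, by \eqref{shift}. In both cases $\tau_p=1+O(p^{-2})$.

Let $P$ be a large constant. The factors with $p>P$ multiply to $1$ with mean absolute error $O(1/P)+o(1)$ over $\bm h$. To see this, the inequality between the arithmetic and geometric means reduces us to a single difference, that is, to the mean of
\[
\prod_{p>P,\ p\mid h_1-h_2}(1+C_1/p)
\]
for a constant $C_1$. An integer $d$ divides $h_1-h_2\ne0$ with probability at most $1/d$. So this mean is at most $\prod_{p>P}(1+C_1/p^2)=1+O(1/P)$. The remaining factors have product $O((\log P)^\ell)$, so omitting all $p>P$ costs $O((\log P)^\ell/P)+o(1)$.

For $p\le P$ we have $\delta_{p,W}\to\delta_p$ in $L^1(\z_p)$. Approximating $\delta_p$ by a fixed locally constant function, we may replace the average over $\bm h$ by a $p$-adic integral, simultaneously for these primes and for $S$. Since $r$ is a unit at all of them and $qk+b$ is uniform, the factor at $p$ becomes
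\[
\int_{\z_p^2}\Big(\int_{\z_p}\delta_p\big(n(k-rh,b+qrh)\big)\,dh\Big)^\ell dk\,db=\E\Big(\Big(1+\frac1p\Big)\theta_p\Big)^\ell.
\]
Likewise $\tau_S$ gives $2^\ell\prod_{p\in S}\E\theta_p^\ell$. The factors of $\E\,\Sm^\ell$ with $p>P$ multiply to $1+O(1/P)$. Letting $P\to\infty$ proves the second equality in \eqref{moments}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{law}]
Fix a small $\eta>0$. Apart from an initial segment of length at most $\eta X$, divide $(0,X]$ into $O_\eta(1)$ intervals $(qY,(1+\eta)qY]$. For each of them take $r=1$ and
\begin{equation}\label{choice}
I=\z\cap(Y,(1+\eta)Y],\quad b_0=\big\lceil(1+2\eta)\sqrt{2a_1Y}\,\big\rceil,\quad J=\z\cap[b_0,b_0+s).
\end{equation}
Let $H$ be the largest integer with
\begin{equation}\label{room}
b_0+sH\le(1-\eta)\sqrt{2AY}.
\end{equation}
For $(k,b)\in I\times J$ and $0\le h<H$, the pair $(k-rh,b+sh)$ has $a=2k+O(\sqrt Y)$. Hence $\eta Y\le n_h\ll Y$, and the inequalities of the Ternary Cauchy's Lemma hold. Proposition \ref{poisson} applies with $C$ depending on $\eta$ and $\lambda$.

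The map $(k,b)\mapsto N=qk+b$ is a bijection from $I\times J$ onto an interval that differs from $(qY,(1+\eta)qY]$ by $O(\sqrt Y)$ integers. The probability that some $n_h$ with $0\le h<H$ lies in $\mathcal E_\eta$ is $o(H/\sqrt\LL)=o(1)$. Outside this event, Lemmas \ref{local} and \ref{cauchy} show that $Z$ counts exactly the $h\in[0,H)$ whose pair is solvable over $\nn$.

By \eqref{necessary}, any other value $b+qh$ counted by $R(N)$ lies between $\sqrt{2a_1Y}-O(1)$ and $(1+\eta)\sqrt{2AY}$. This leaves $O(\eta H+1)$ further values of $h$. For each of them and each $b$, the integers $n_h$ with $k\in I$ are distinct, of size $O(Y)$, and lie in an interval of length $O(\eta Y)$. By Lemma \ref{distribution} (1), the pair is solvable with probability $O(1/\sqrt\LL)$. Thus $R(N)=Z$ with probability $1-O_\lambda(\eta)-o(1)$.

Finally, $\LL\sim2\log m$, and for $N=tX$ in our interval
\[
\frac{2\kappa H}{\sqrt\LL}=\big(1+O(\eta)+o(1)\big)\,c_\aaa\sqrt{\lambda t}.
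\]
Since $\pi_j$ is $1$-Lipschitz and $\E\,\Sm\le1$, summing over the intervals gives the theorem with error $O_\lambda(\eta)+o(1)$. Now let $\eta\to0$.
\end{proof}

\section{The threshold for ternary sums of polygonal numbers}\label{secthreshold}

\begin{proof}[Proof of Theorem \ref{threshold}]
(1) Put $Y=X/q\ge m$. A represented $N\le X$ is determined by the values $b$ and $n=n(k,b)$ of any representation. By \eqref{necessary} we have $0\le k\le Y$, $0\le b\ll\sqrt Y$ and $0\le n\ll Y$. Also $n=0$ or $\beta(n)=1$. By Lemma \ref{distribution} (1), there are $O(Y^{3/2}/\sqrt{\log m})$ possibilities, as required.

\medskip
(2) Suppose that the assertion fails for some $\epsilon$, along a sequence of pairs $(m,X)$ with $X/(m^3\log m)\to\infty$. Put $\eta=1/100$. Apart from an initial segment of length at most $\epsilon X/4$, divide $(0,X]$ into $O_\epsilon(1)$ intervals $(qY,(1+\eta)qY]$. For each of them $Y/(q^2\log m)\to\infty$, and hence $Y/(q^2\LL)\to\infty$, where $\LL=\log Y$.

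Apply Lemma \ref{series} (2) with $\epsilon'=\epsilon/8$, and choose $\mu$ with $e^{-\mu c_0}\le\epsilon'$. Put $H=\lceil\mu\sqrt\LL/(2\kappa)\rceil$. By Bertrand's postulate there is a prime $r$ with
\[
\sqrt Y/8\le qrH\le\sqrt Y/4,
\]
and $r\to\infty$. Define $I$ and $J$ by \eqref{choice} with $s=qr$. Since $A\ge3a_1$, \eqref{room} holds. As before, Proposition \ref{poisson} and Lemma \ref{cauchy} apply. They show that $qk+b$ is represented with probability at least
\[
\E\big(1-e^{-\mu\Sm}\big)-o(1)\ge\alpha_m-3\epsilon'-o(1).
\]

With $O(\sqrt Y)$ exceptions, each integer of $(qY,(1+\eta)qY]$ equals $qk+b$ for exactly $r$ pairs in $I\times J$. So the same lower bound holds for the proportion of represented integers in this interval. The proportion of locally represented integers is at most $\alpha_m+\epsilon'+o(1)$. Altogether there are at most $(3\epsilon/4+o(1))X$ exceptions, a contradiction.

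\medskip
(3) By Lemma \ref{local} (2), $\Omega$ contains a residue class modulo some fixed $M$ composed of primes in $S$: take the pair coming from $\bm x=(1,0,0)$. Put $H=\lfloor c_1\log q\rfloor$ and $h_0=(1-e_0)/e_0$, where $c_1>0$ is a small constant. For each prime $p\notin S$ with $p\le e_0(H+1)$, let $p^{t_p}$ be the least power of $p$ exceeding $e_0(H+1)$. The product of these powers is $e^{O(H)}\le q/M$.

Write $n_h=n(k-h,b+qh)$. By the Chinese remainder theorem, we can choose first $0\le b<q$ and then $q^2H^2/(8A)\le k\le q^2H^2/(4A)$ so that $(k,b)\in\Omega$ and
\[
2b-A+2qh_0\equiv0\pmod p,\qquad n_{h_0}\equiv0\pmod{p^{t_p}}
\]
for all these primes. The integer $N=qk+b$ is $\gg m^3(\log m)^2$. It is locally represented, because $(k,b)\in\Omega$ and $\theta_p(N)>0$ for $p\notin S$.

A representation of $N$ would give a pair $(k-h,b+qh)$ solvable over $\nn$. By \eqref{necessary} we would have $0\le b+qh\le\sqrt{2Ak}+A$, so that $0\le h\le H$. The positive integer $e_0(h-h_0)=e_0h+e_0-1$ is prime to $S$ and has $\chi=-1$. Hence $v_p(h-h_0)$ is odd for some $p\in\PP$. This $p$ is one of the primes above, and $v_p(h-h_0)<t_p$. By \eqref{shift},
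\[
n_h=n_{h_0}-(h-h_0)\big(2A+q(2b-A+q(h+h_0))\big),
\]
and the last factor is congruent to $2A$ modulo $p$. So $v_p(n_h)$ is odd, contrary to Lemma \ref{local} (1). Therefore $N$ is not represented.
\end{proof}

\end{document}
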